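\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algDMC}{Algorithm DMC}
\newtheorem*{algTDMC}{Algorithm TDMC}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\var}{\mathbf{var}}

\title{Ticketed diffusion Monte Carlo as stratified sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Weare that ticketed diffusion Monte Carlo is unbiased and has variance at most that of the standard algorithm. Branching in the ticketed scheme is a form of stratified sampling, and both claims follow from one induction using the law of total variance. The argument covers every Markov chain, every weight function and every non-negative test function with finite mean. It also yields the exact difference of the variances and determines, for positive test functions, when this difference is non-zero. A two-step example shows that the inequality, originally stated for all bounded test functions, can fail if the test function changes sign.
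\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion Monte Carlo (DMC) estimates Feynman--Kac averages
\begin{equation}\label{e:FK}
\langle f\rangle_t=\E\bigl(f(y_t)\,P_1\cdots P_t\bigr)\;,\qquad P_k=e^{-\chi(y_{k-1},y_k)}\;,
\end{equation}
of a Markov chain $y$ by simulating a population of particles, each of which is replaced at every step by a random number of copies whose mean is the current factor $P_k$. The method is a standard tool for ground state calculations \cite{Kal62,And75}, and closely related schemes are used in filtering and rare event simulation (see e.g.\ \cite{DM04}).

Building on the RESTART and DPR algorithms \cite{VAVA91,HT99,DD11}, Hairer and Weare \cite{HW14} introduced a variant, ticketed DMC (TDMC), in which the removal of a particle is governed by a number that it carries from birth. In \cite{HW15a} they construct a continuous time limit of this scheme in a regime where DMC has none. The main theorem of \cite{HW14} is not asymptotic: it asserts that, whatever the chain and the function $\chi$, the TDMC estimator has variance no larger than the DMC estimator.

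Their proof, the only one known to us, first establishes unbiasedness by induction and represents DMC as a ticketed scheme with resampled tickets. A second induction then expands the second moment into diagonal and cross terms. The cross terms are compared in a separate lemma, by computing factorial moments of the offspring number in terms of the fractional part of $P_k$.

We work with conditional variances instead. No sums over pairs of particles then appear, no moment of the offspring number other than its mean has to be computed, and unbiasedness comes out of the same induction. The reason for the inequality also becomes visible. When a particle with a uniform ticket branches, its first offspring receives a ticket from the lower part of $(0,1)$ and the others receive tickets from the upper part, in the correct proportions on average. This is stratified sampling, which reduces variance. The number of offspring is random, but only the number of those with high tickets fluctuates, and these contribute least.

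The induction on the first step, the splitting of the uniform law into two pieces and the monotonicity in the ticket all appear in \cite{HW14}, where the proof of unbiasedness is related to one in \cite{DD11}. We reprove what we need. Variance reduction by stratification is classical, and its use for resampling schemes in \cite[Section~3.3]{DCM05} is close in spirit to ours. Our contribution is to recognise the comparison of \cite{HW14} as an instance of it.

The statement in \cite{HW14} needs two amendments, as we show by example in Section~\ref{sec:ex}: the test function cannot be allowed to change sign, and strict inequality requires a condition on $\chi$. Our comments refer to the arXiv version of that article. A two-page corrigendum \cite{HW15b} has appeared, which we have not been able to consult, so we claim no priority for noticing that amendments are needed.

\subsection{Notations}

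We write $\CU(a,b)$ for the uniform law on $(a,b)$, and $\E_x$, $\Prob_x$ for the chain started at $x$. All functions are measurable. The variance of an integrable random variable takes values in $[0,\infty]$. The only tool we use is the law of total variance,
\begin{equation}\label{e:total}
\var X=\E\var(X\,|\,\mathcal{G})+\var\E(X\,|\,\mathcal{G})\;.
\end{equation}
If $S$ is a sum of $N$ independent copies of $X$, where $N$ is bounded and independent of the copies, then conditioning on $N$ gives the familiar formulas
\begin{equation}\label{e:sum}
\E S=\E N\,\E X\;,\qquad \var S=\E N\,\var X+(\E X)^2\var N\;.
\end{equation}

\section{The algorithms and a summary of the results}\label{sec:summary}

Let $y$ be a Markov chain on an arbitrary state space, started at $x_0$, and let $\chi$ be a real function of two variables. Since time can be included in the state, we may take the chain to be homogeneous. Both algorithms start from $M$ particles at $x_0$ and, at each step, update all particles independently by the following rules.

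\begin{algDMC}
To update a particle at $x$:
{\tt
\begin{enumerate}
\item Draw $y$ from the transition law at $x$ and put $P=e^{-\chi(x,y)}$.
\item Draw $u\sim\CU(0,1)$ and replace the particle by $\lfloor P+u\rfloor$ particles at $y$.
\end{enumerate}}
\end{algDMC}

\begin{algTDMC}
The initial particles have independent $\CU(0,1)$ tickets. To update a particle at $x$ with ticket $\theta$:
{\tt
\begin{enumerate}
\item Draw $y$ from the transition law at $x$ and put $P=e^{-\chi(x,y)}$.
\item If $P<\theta$, remove the particle.
\item Otherwise, draw $u\sim\CU(0,1)$ and replace the particle by\\ $\max\{\lfloor P+u\rfloor,1\}$ particles at $y$. Give the first the ticket $\theta/P$\\ and the others independent $\CU(1/P,1)$ tickets.
\end{enumerate}}
\end{algTDMC}

Note that $\lfloor P+u\rfloor$ has mean $P$. In either case, the estimator of \eqref{e:FK} is
\[
\widehat f_t=\frac1M\sum_{j=1}^{N_t}f\bigl(x^{(j)}_t\bigr)\;,
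\]
where the $x_t^{(j)}$ are the positions of the $N_t$ particles present after $t$ steps. Following \cite{HW14}, we write $\E^1$ and $\var^1$ for Algorithm DMC, and $\E$ and $\var$ for Algorithm TDMC.

The theorem of \cite[Section~4]{HW14} states that
\begin{equation}\label{e:main}
\var\widehat f_t\le\var^1\widehat f_t
\end{equation}
for every bounded $f$, with strict inequality if $f>0$. The proof given there treats $f\ge0$, and reduces to that case by adding a constant $c$ to $f$. This reduction is not valid, because it changes $\widehat f_t$ by the random amount $cN_t/M$. In fact \eqref{e:main} is false for general bounded $f$, so the theorem cannot be proved as literally stated.

Theorem~\ref{theo:main} below proves \eqref{e:main}, together with unbiasedness, for every $f\ge0$ for which the variances are defined, bounded or not. There is no assumption on the chain or on $\chi$. Theorem~\ref{theo:strict} gives the exact difference of the two variances. It shows that for $f>0$ and finite variances the inequality is strict precisely when
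\begin{equation}\label{e:cond}
\Prob\bigl(P_k>1>P_l\ \text{ for some }1\le k<l\le t\bigr)>0\;,
\end{equation}
that is, when a step that can create particles may be followed by one that can remove them.

\section{Two small examples}\label{sec:ex}

These examples show that both amendments are necessary. They are not used in the proofs.

\subsection{A test function that changes sign}\label{sec:sign}

Take $M=1$ and $t=2$. The chain first moves from $x_0$ to $x_1$, with factor $P=3/2$. It then moves with equal probabilities either to $x_+$, with factor $2/3$, or to $x_-$, with factor $1$. Let $f(x_+)=1$ and $f(x_-)=-2$. In both algorithms, the number of particles after one step is $1$ or $2$ with equal probabilities, so it has mean $3/2$ and variance $1/4$.

Under Algorithm DMC, each of them contributes $1$, $0$ or $-2$ with probabilities $1/3$, $1/6$ and $1/2$. This contribution has mean $-2/3$ and variance $17/9$, so by \eqref{e:sum}
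\[
\var^1\widehat f_2=\frac32\cdot\frac{17}9+\frac49\cdot\frac14=\frac{53}{18}\;.
\]
Under Algorithm TDMC, the first particle has a ticket below $2/3$ and always survives. It contributes $1$ or $-2$ with equal probabilities, and so has variance $9/4$. The second, if present, has a ticket above $2/3$ and is removed if it moves to $x_+$. It contributes $0$ or $-2$ with equal probabilities, and so has mean $-1$ and variance $1$. Hence
\[
\var\widehat f_2=\frac94+\frac12\cdot1+1\cdot\frac14=\frac{54}{18}>\var^1\widehat f_2\;.
\]

\subsection{Branching without removal}

Suppose that $\chi\le0$, so that $P\ge1$ at every step. Tickets never exceed $1$, so no particle is removed and every particle has $\lfloor P+u\rfloor$ offspring. The positions generated by the two algorithms have the same law, and \eqref{e:main} is an equality even for $f\equiv1$.

\section{Bias and variance of Algorithms DMC and TDMC}\label{sec:proof}

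The families of the $M$ initial particles are independent and identically distributed, so we take $M=1$ in the proofs. Let $Y_n(x)$ be the sum of $f$ over the particles present after $n$ steps of Algorithm DMC, started from one particle at $x$. Let $Z_n(x,\theta)$ be the same sum for Algorithm TDMC with initial ticket $\theta$, and write $Z_n(x)$ when this ticket is drawn from $\CU(0,1)$. Finally, set
\[
h_n(x)=\E_x\bigl(f(y_n)P_1\cdots P_n\bigr)\;,\qquad\text{so that}\qquad h_{n+1}(x)=\E_x\bigl(P_1h_n(y_1)\bigr)\;.
\]

\begin{theorem}\label{theo:main}
For every $f\ge0$ one has $\E\widehat f_t=\E^1\widehat f_t=\langle f\rangle_t$. If this quantity is finite, then
\[
\var\widehat f_t\le\var^1\widehat f_t\;.
\]
\end{theorem}

By linearity, unbiasedness extends to every $f$ with $\langle|f|\rangle_t<\infty$, and the inequality extends to $f\le0$. The proof uses the fact that a low ticket is worth at least as much as a high one.

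\begin{lemma}\label{lem:mono}
If $f\ge0$, the variables $Z_n(x,\theta)$, $\theta\in(0,1)$, can be coupled so as to be non-increasing in $\theta$.
\end{lemma}

\begin{proof}
Identify each particle with its first offspring. Run Algorithm TDMC with initial ticket $0$, so that the initial particle is never removed, and let $P_1,P_2,\dots$ be the factors along its path. With initial ticket $\theta$, it would be removed at the first step $j$ for which $P_1\cdots P_j<\theta$, and $\theta$ has no other effect on the system. We therefore obtain $Z_n(x,\theta)$ by discarding the initial particle at that step, along with the families that it founds from then on. The larger $\theta$ is, the more is discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We show by induction on $n$ that, for all $x$, both $Y_n(x)$ and $Z_n(x)$ have mean $h_n(x)$, and that $\var Z_n(x)\le\var Y_n(x)$ if $h_n(x)<\infty$. For $n=0$ both variables equal $f(x)$.

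To pass from $n$ to $n+1$, condition on the first move, from $x$ to $y$. Write $P=e^{-\chi(x,y)}$, $N=\lfloor P+u\rfloor$ and $\sigma^2=\var N$, and abbreviate $Y=Y_n(y)$, $Z=Z_n(y)$ and $h=h_n(y)$. Variances are considered only when $h<\infty$. Since $Y_{n+1}(x)$ is a sum of $N$ copies of $Y$, \eqref{e:sum} shows that it has conditional mean $Ph$ and conditional variance
\begin{equation}\label{e:varY}
P\var Y+\sigma^2h^2\;.
\end{equation}
We claim that $Z_{n+1}(x)$ has the same conditional mean, and conditional variance
\begin{equation}\label{e:varZ}
P\var Z+\sigma^2h^2-g\;,\qquad\text{for some }g=g_n(x,y)\in[0,\infty)\;.
\end{equation}

If $P\le1$, the particle survives with probability $P$ and does not branch. Given survival, its new ticket $\theta/P$ is uniform on $(0,1)$. So $Z_{n+1}(x)$ is distributed as a sum of $N\in\{0,1\}$ copies of $Z$, and the claim holds with $g=0$.

If $P>1$, there are $N\ge1$ offspring, whose tickets are independent of each other and of $N$. The first ticket has law $\CU(0,1/P)$ and the others have law $\CU(1/P,1)$. Let $A$ and $B$ denote $Z_n(y,\theta)$ with $\theta$ drawn from these two laws respectively, and let $a$ and $b$ be their means. The law of $Z$ is the mixture of those of $A$ and $B$ with weights $1/P$ and $1-1/P$. Hence, using \eqref{e:total},
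\[
Ph=a+(P-1)b\;,\qquad P\var Z=\var A+(P-1)\var B+(1-1/P)(a-b)^2\;.
\]
Now $Z_{n+1}(x)$ is $A$ plus an independent sum of $N-1$ copies of $B$. By \eqref{e:sum}, its conditional mean is $a+(P-1)b=Ph$ and its conditional variance is $\var A+(P-1)\var B+\sigma^2b^2$. This is \eqref{e:varZ} with
\begin{equation}\label{e:g}
g=(1-1/P)(a-b)^2+\sigma^2(h^2-b^2)\;.
\end{equation}
Lemma~\ref{lem:mono} gives $a\ge b\ge0$, so $h\ge b\ge0$ and $g\ge0$. This proves the claim.

Averaging $Ph$ over $y$ shows that both means equal $h_{n+1}(x)$. If this is finite, then $h<\infty$ for almost every $y$, and \eqref{e:varZ} is at most \eqref{e:varY} by the induction hypothesis. Since the conditional means agree, \eqref{e:total} gives $\var Z_{n+1}(x)\le\var Y_{n+1}(x)$.
\end{proof}

The same computation identifies the amount of variance saved. Recall that $g_n(x,y)$ is given by \eqref{e:g} if $P>1$ and vanishes otherwise.

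\begin{theorem}\label{theo:strict}
Let $f\ge0$, and suppose that $\langle f\rangle_t$ and $\var\widehat f_t$ are finite. Then
\begin{equation}\label{e:gap}
\var^1\widehat f_t-\var\widehat f_t=\frac1M\sum_{k=1}^t\E\bigl(P_1\cdots P_{k-1}\,g_{t-k}(y_{k-1},y_k)\bigr)\;.
\end{equation}
If $f>0$, this is positive if and only if \eqref{e:cond} holds.
\end{theorem}

\begin{proof}
Put $D_n(x)=\var Y_n(x)-\var Z_n(x)$ wherever $Z_n(x)$ has finite mean and variance. If $D_{n+1}(x)$ is defined then, by \eqref{e:varZ}, so is $D_n(y_1)$ almost surely. Subtracting \eqref{e:varZ} from \eqref{e:varY} and averaging gives
\[
D_{n+1}(x)=\E_x\bigl(g_n(x,y_1)+P_1D_n(y_1)\bigr)\;.
\]
Since $D_0=0$, iteration yields \eqref{e:gap}.

Now let $f>0$. By \eqref{e:g}, $g_n(x,y)>0$ if and only if $P>1$ and $a>b$. Realise $A\ge B$ by the coupling of Lemma~\ref{lem:mono} started at $y$, using independent tickets $\theta_A\sim\CU(0,1/P)$ and $\theta_B\sim\CU(1/P,1)$. Let $m=\min_{0\le j\le n}P_1\cdots P_j\in(0,1]$, computed along the path of the initial particle. If $m=1$, nothing is discarded and $A=B$. If $m<1$, the event $\theta_A\le m<\theta_B$ has positive conditional probability. On this event the initial particle is counted in $A$ but not in $B$, so $A>B$. Thus $a>b$ if and only if $\Prob_y(m<1)>0$.

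By the Markov property, \eqref{e:gap} is therefore positive if and only if, with positive probability, there exist $k<l\le t$ with $P_k>1>P_{k+1}\cdots P_l$. This is the event in \eqref{e:cond}. Indeed, a product below $1$ has a factor below $1$. Conversely, if $P_k>1>P_l$ with $l-k>0$ minimal, then all factors in between equal $1$.
\end{proof}

\begin{remark}
Apart from integrability, the sign of $f$ entered the derivation of \eqref{e:gap} only through the inequality $h^2\ge b^2$. So if $\chi$ is bounded below, which makes the population bounded, \eqref{e:gap} holds for every bounded $f$. In particular, \eqref{e:main} then holds for every bounded $f$ if all factors exceeding $1$ are integers, since $\sigma=0$ for such factors. In Section~\ref{sec:sign} one has $a=-1/2$, $b=-1$ and $h=-2/3$, so that $g=1/12-5/36=-1/18$, as found there.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{theo:main} also applies to the workload $\sum_{k\le t}N_k$. Let $Y_n$ and $Z_n$ count the particles present at times $0,\dots,n$, and take $h_n(x)=\sum_{k=0}^n\E_x(P_1\cdots P_k)$. Lemma~\ref{lem:mono} is unchanged, and the decomposition at the first step only acquires the additive constant $1$. The two algorithms thus have the same expected workload and, when this is finite, the variance of the workload is no larger for Algorithm TDMC, as was asserted in \cite[Section~2]{HW14}.
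\end{remark}

\end{document}
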